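\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theor}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}

\begin{document}
\begin{abstract}
Let $L$ be a closed Lagrangian submanifold of $\C^n$ and let $\hbar(L)$ be
the least area of a non-constant holomorphic disc with boundary on $L$.
By Chekanov's inequality, the displacement energy of $L$ is at least
$\hbar(L)$. We show that it is at least $(\frac n2+1)\hbar(L)$ if $L$ has
positive simplicial volume, its universal cover is spin, and the elements of
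infinite order of $\pi_1(L)$ have amenable centralizers.
We also show that the sharp area bounds in convex and toric domains, known for
aspherical $L$ by work of Cieliebak--Mohnke and Faisal--Li, hold for every
rationally essential $L$ with spin universal cover.
The proofs rest on the class of the constant loops in the homology of the
free loop space. They use neither neck stretching nor virtual chains.
\end{abstract}
\title{\bf Constant loops, simplicial volume and holomorphic discs.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{String topology, free loop space, Lagrangian submanifold,
displacement energy, simplicial volume, essential manifold}
\maketitle

\section{Introduction}
Throughout, $L$ is a closed connected Lagrangian submanifold of $\C^n$,
$n\geq 2$, not necessarily orientable, with fundamental group $\Gamma$.
A {\it holomorphic disc on $L$} is a non-constant holomorphic map
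$(D,\partial D)\rightarrow(\C^n,L)$, where $D$ is the closed unit disc.
Gromov~\cite{Gromov85} proved that such discs exist. By Gromov compactness
their areas have a positive minimum, denoted $\hbar(L)$.
Chekanov~\cite{Chekanov} (see also~\cite{Oh}) proved that the displacement
energy $E(L)$ satisfies
\begin{equation}\label{Chekanov}
E(L)\geq\hbar(L).
\end{equation}
Equality holds for products of round circles.

On the other hand, let $M$ be a closed oriented manifold.
In~\cite{Menichi}, Menichi builds a Batalin-Vilkovisky algebra on the
Hochschild cohomology of the cochains of $M$ from a single element: the
fundamental class of the constant loops, which is killed by Connes' operator
because constant loops are fixed by rotation.
Fukaya~\cite{Fukaya} and Irie~\cite{Irie} showed that this same class
governs Lagrangian embeddings. It becomes a boundary once the string topology
of $L$~\cite{ChasSullivan} is deformed by the holomorphic discs on $L$.
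In this paper we ask {\it how many discs are needed to kill this class}.
(The comparison conjectures of~\cite{Menichi} are not addressed here.)

Recall that $L$ is {\it essential} over a field if its fundamental class is
non-zero in the homology of $\Gamma$ (Definition~\ref{essential}).
Our main theorem improves~(\ref{Chekanov}) by a factor linear in the
dimension.

\begin{theor}\label{main}
Suppose that one of the following holds.

\noindent a) $L$ has positive simplicial volume, its universal cover is spin,
and every element of infinite order of $\Gamma$ has amenable centralizer.

\noindent b) $\Gamma$ is torsion-free and word-hyperbolic, and $L$ is essential
over $\F_2$.

\noindent Then
$$E(L)\geq\left(\lceil n/2\rceil+1\right)\hbar(L).$$
Moreover some holomorphic disc on $L$ has Maslov index at most $1$.
In particular, if $L$ is orientable, it is not monotone.
\end{theor}

There are many such $L$. Let $X$ be a stably parallelizable closed hyperbolic
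manifold of dimension $n\geq 3$. By the Gromov--Lees theorem, $X$ has a
Lagrangian immersion in $\C^n$. Surgery at the double
points~\cite{Polterovich} gives an embedded connected sum of $X$ with sphere
bundles over the circle, which satisfies both a) and b). For $n=3$ one can take
$X\#(S^1\times S^2)$~\cite{EEMS}. We do not know whether the constant in
Theorem~\ref{main} is optimal.

Theorem~\ref{main} comes from a general result
(Proposition~\ref{non vanishing}) which also has an $S^1$-equivariant form.
As a second application, we obtain two theorems with no restriction on
$\Gamma$. For a convex body $K\subset\C^n$, denote by $c_k(K)$, $k\geq 1$, the
spectral invariants of Ekeland and Hofer~\cite{EH}
(Definition~\ref{capacities}). By~\cite{Matijevic} they are the
Gutt--Hutchings capacities~\cite{GH}.

\begin{theor}\label{convex}
Suppose that $L$ is rationally essential, with spin universal cover, and lies
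in a convex body $K$. Let $k\geq 1$ and $c>c_k(K)$. Then there is a finite
family of at least $k$ holomorphic discs on $L$, possibly with repetitions,
of total area less than $c$ and total Maslov index at most $2k+n-1$.
In particular
$$\hbar(L)\leq\inf_k\frac{c_k(K)}{k},$$
and some holomorphic disc on $L$ has Maslov index at most $2$.
\end{theor}

\begin{theor}\label{coordinates}
Suppose that $L$ is rationally essential, with spin universal cover. Then $L$
contains a point $(z_1,\dots,z_n)$ such that $\pi|z_j|^2\geq\hbar(L)$ for
all $j$.
\end{theor}

Theorem~\ref{coordinates} is sharp for products of round circles.
The word ``essential'' cannot be removed from either theorem. Indeed for
$n\geq 3$, the Lagrangian $\{e^{i\theta}x: x\in S^{n-1}\}$ lies in the unit
sphere and the areas of its discs are multiples of $\pi/2$, whereas both
theorems would give $\hbar\leq\pi/n$.

The bound $\pi/n$ in the unit ball was discovered by Cieliebak and
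Mohnke~\cite{CM}. They treat manifolds of non-positive curvature, by neck
stretching. Faisal and Li~\cite{FaisalLi} proved the bound $c_k/k$ for
oriented spin aspherical Lagrangians, by an equivariant version of the
Fukaya--Irie theory, and deduced the Cieliebak--Mohnke conjecture on
ellipsoids. Their result holds in Liouville domains with vanishing first Chern
class, which we do not treat.
Both proofs count dimensions, and need the components of the free loop space
of $L$ to have homotopy dimension at most $n$. This fails for the connected
sums above. Theorems~\ref{convex} and~\ref{coordinates} apply to these, and
also to all aspherical $L$, orientable or not, spin or not.
For topological restrictions on non-aspherical Lagrangians,
see~\cite{Damian,Li}.

Our method is to leave Gromov's moduli space non-compact and to bound the
topology of its ends by the number of bubbles.
Detecting concentration points by a topological index goes back to Bahri and
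Coron~\cite{BahriCoron}, and equivariant min-max was first applied to
Lagrangian embeddings by Viterbo~\cite{Viterbo}. Our use of amenable
subgroups follows Gromov's vanishing theorem~\cite{Gromov82}, in the form given
by L\"oh and Sauer~\cite{LohSauer}.

\section{The class of the constant loops}
In this section, we fix notation and define the cohomology class which detects
the constant loops.

Write $\omega(a,b)=\langle ia,b\rangle$ for the symplectic form of $\C^n$.
Loops are parametrized by $z=e^{i\theta}\in\partial D=S^1$. The {\it area} of
a loop $\gamma=\sum_m\gamma_mz^m$ in $\C^n$ is
$$A(\gamma)=\frac12\int_0^{2\pi}\omega(\gamma,\gamma')\,d\theta
=\pi\sum_m m|\gamma_m|^2.$$
On loops in $L$, the area defines a class $A\in H^1(L;\R)$. Denote by
$\mu\in H^1(L;\mathbb{Z})$ the Maslov class. If $u$ is defined on $D$, we
write $\partial u$ for its boundary loop.

Let $\F$ be a field. Let $\F^w$ be $\F$ with $\Gamma$ acting through the
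orientation character $w_1(L)$. Then $L$ has a fundamental class
$[L]\in H_n(L;\F^w)$.

\begin{defin}\label{essential}
$L$ is {\it essential} over $\F$ if there is a class
$\alpha\in H^n(\Gamma;\F^w)$ whose pull-back to $L$ satisfies
$\langle\alpha,[L]\rangle\neq 0$. For $\F=\Q$, or equivalently $\F=\R$, we say
{\it rationally essential}.
\end{defin}

By~\cite{Gromov82}, $L$ has positive simplicial volume if and only if there is
such a class $\alpha$ over $\R$ which comes from bounded cohomology.

Let $\mathcal{L}$ be the space of contractible loops in $L$ and let
$\widetilde{\mathcal{L}}$ be the free loop space of the universal cover
$\widetilde L$. Then $\widetilde{\mathcal{L}}\rightarrow\mathcal{L}$ is a
connected $\Gamma$-covering, and $\Gamma$ commutes with the rotation of loops.
So every $\alpha\in H^n(\Gamma;\F^w)$ gives a class in the $S^1$-equivariant
cohomology of $\mathcal{L}$. Let $e$ be the generator of $H^2(BS^1)$.
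If $\langle\alpha,[L]\rangle\neq0$, then $\alpha\cup e^{k-1}$ is non-zero on the
cycle of constant loops $\C P^{k-1}\times L$, for every $k$. For $k=1$, this
cycle is the fundamental class of~\cite{Menichi}.

For a loop $\gamma$ in $L$, consider the operator $\bar\partial$ on the maps
$\xi:D\rightarrow\C^n$ such that $\xi(z)\in T_{\gamma(z)}L$ for
$z\in\partial D$. It is Fredholm of index $n+\mu(\gamma)$
\cite[Appendix C]{MS}.

\begin{lem}\label{orientation}
If $\widetilde L$ is spin, the determinant line bundle of this family is
orientable over $\widetilde{\mathcal{L}}$, and $\Gamma$ acts on its two
orientations through $w_1(L)$.
\end{lem}
\begin{proof}
A spin structure on $\widetilde L$ gives a homotopy class of stable
trivializations of the tangent bundle along each loop of $\widetilde L$. This
orients the determinant lines~\cite[Section 8.1]{FOOO}. Since
$\widetilde{\mathcal{L}}$ is connected, the action of $\Gamma$ can be read on
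the constant loops. There the operator is onto and its kernel is the tangent
space of $L$.
\end{proof}

\section{Gromov's cobordisms}
In this section, we construct two non-compact manifolds bounded by the constant
loops. Then we show that $\alpha\cup e^{k-1}$ cannot vanish on their ends.

Both manifolds consist of solutions of an equation
\begin{equation}\label{general equation}
\bar\partial u(z)=g(q,z,u(z)),\qquad u:(D,\partial D)\rightarrow(\C^n,L),
\end{equation}
where $g$ is smooth and bounded and the parameter $q$ runs over a compact
manifold. By Cauchy's formula the solutions are uniformly bounded.
We use Gromov compactness in the following form.

\begin{theor}\cite{Gromov85,Frauenfelder}, \cite[Section 4.6]{MS}
\label{compactness}
Let $(q_i,u_i)$ be solutions of~(\ref{general equation}) with
$\int_D|du_i|^2$ bounded. After passing to a subsequence, there are a solution
$(q,v)$, a finite set $Z\subset\partial D$, and for each $z\in Z$ a non-empty
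finite family of holomorphic discs on $L$, of total area $m_z$, such that

\noindent a) $q_i\rightarrow q$, and $u_i\rightarrow v$ in $C^\infty$ on compact
subsets of $D\setminus Z$,

\noindent b) the measures $\frac12|du_i|^2$ converge to
$\frac12|dv|^2+\sum_{z\in Z}m_z\delta_z$,

\noindent c) for large $i$, $[\partial u_i]-[\partial v]\in H_1(L;\mathbb{Z})$ is
the sum of the boundaries of all these discs.
\end{theor}

This is the usual theorem applied to the graphs of the $u_i$. The bubbles lie in
the fibres $\{z\}\times\C^n$, which contain no spheres. We say that the
sequence {\it bubbles at $Z$} and that $v$ is its {\it limit}.
Note that $m_z\geq\hbar(L)$.

\subsection*{The Hamiltonian cobordism}
This is the moduli space used in~\cite{Oh} and~\cite{Fukaya}.
Let $H_t$, $t\in[0,1]$, be a compactly supported Hamiltonian whose time-one map
displaces $L$. Let $\|H\|=\int_0^1(\max H_t-\min H_t)\,dt$. By definition,
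$E(L)$ is the infimum of these numbers. Identify $D\setminus\{\pm1\}$ with the
strip $\R\times[0,1]$, with coordinates $(\tau,t)$.
Choose a smooth family of functions $\beta_s:\R\rightarrow[0,1]$, $s\geq0$, each
non-decreasing then non-increasing and supported in $[-s-1,s+1]$, with
$\beta_0=0$, and $\beta_s=1$ on $[-s,s]$ for $s\geq1$. Consider
\begin{equation}\label{Floer equation}
\partial_\tau u+i\left(\partial_tu-\beta_s(\tau)X_{H_t}(u)\right)=s\eta(\tau,t),
\qquad 0\leq s\leq s_0,
\end{equation}
where $\eta$ is smooth and supported in a fixed disc inside the strip.
Integrating $\omega(\partial_\tau u,\partial_tu-\beta_sX_{H_t})$ gives, with
$L^2$ norms,
$$\|\partial_\tau u\|^2-s\|\eta\|\,\|\partial_\tau u\|\leq A(\partial u)+\|H\|.$$
Therefore every solution satisfies
\begin{equation}\label{Hamiltonian bound}
-A(\partial u)\leq\|H\|+s_0^2\|\eta\|^2/4.
\end{equation}
Assume that $s_0\|\eta\|\leq1$. Then for the solutions with
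$A(\partial u)\leq0$, the norm $\|\partial_\tau u\|$ is bounded in terms of
$\|H\|$ alone. So for $s\geq 1$, some path $u(\tau,\cdot)$ with $|\tau|\leq s$
satisfies $\int_0^1|\partial_tu-X_{H_t}(u)|^2dt\leq C/s$. Since $H$ has no
trajectory from $L$ to $L$ in time one, we can fix $s_0$ so large that there is
no such solution with $s=s_0$.

By unique continuation and the Sard--Smale theorem, there are arbitrarily small
$\eta$ for which the solutions $(s,u)$ with $s>0$, in all homotopy classes, are
cut out transversally. They form manifolds of dimension $n+1+\mu(\partial u)$.
Let $\M$ be the space of solutions with $\partial u$ contractible in $L$.
For $s=0$ these have area zero. So they are the constant maps, which are
regular. Thus $\M$ is a manifold with boundary $L$.
In this case we set $\N=\M$, $k=1$, and $B$ is a point.

\subsection*{The equivariant cobordism}
Let $P\rightarrow B$ be a principal circle bundle over a closed oriented manifold
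of dimension $2k-2$, whose Euler class satisfies
$\langle e^{k-1},[B]\rangle\neq0$. Let $w_x$, $x\in P$, be a smooth family of
smooth loops in $\C^n$ such that
$$w_{xt}(z)=w_x(tz)\ \text{ for }t\in S^1,\qquad A(w_x)<0.$$
We call $(P,w)$ a {\it $k$-family}. Extend each $w_x$ harmonically to $D$ and
consider the triples $(x,s,u)$, with $s\geq0$, such that
\begin{equation}\label{linear equation}
u-sw_x\ \text{ is holomorphic},\qquad u(\partial D)\subset L.
\end{equation}
For $k=1$ and $w_x(z)$ proportional to $\bar z$, this is the original equation
of~\cite{Gromov85}. Let $K$ be a convex body containing $L$, with support function
$h_K$, and set $\ell(w)=\int_0^{2\pi}h_K(iw')\,d\theta$. The area of the
holomorphic map $u-sw_x$ is $A(\partial u-sw_x)$. Expanding the quadratic form
$A$ gives
\begin{equation}\label{linear bound}
0\leq A(\partial u-sw_x)\leq A(\partial u)+s\,\ell(w_x)-s^2|A(w_x)|.
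\end{equation}
So $s$ and $\int_D|du|^2$ are bounded on the solutions with $A(\partial u)\leq0$.

We say that $(P,w)$ is {\it regular} if the solutions with $s>0$, in all
homotopy classes, are cut out transversally. They then form manifolds of
dimension $2k+n+\mu(\partial u)$, on which $S^1$ acts freely by
$(x,s,u)\mapsto(xt,s,u(t\,\cdot))$.

\begin{lem}\label{regular}
Every $k$-family is a $C^\infty$ limit of regular $k$-families.
\end{lem}
\begin{proof}
Since $S^1$ acts freely on $P$, there are countably many smooth equivariant maps
from $P$ to the trigonometric polynomials whose values at each $x\in P$ span
all trigonometric polynomials. Perturb $w$ in a Banach space of rapidly convergent
series in these maps. For $s>0$, the image of the universal linearized operator
contains $\bar\partial\xi$ for all $\xi$ supported in the interior of $D$, and
$\bar\partial(a\bar z^m)$ for all $a\in\C^n$ and $m\geq1$. An element of its
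cokernel is therefore antiholomorphic and orthogonal to all polynomials in
$\bar z$. So it is zero, and the Sard--Smale theorem applies.
\end{proof}

For a regular $k$-family, let $\M$ be the space of solutions with $\partial u$
contractible in $L$, and let $\N=\M/S^1$. As above, the solutions in $\M$ with
$s=0$ are the constant maps. So $\N$ is a manifold of dimension $2k+n-1$ with
boundary $B\times L$. The Euler class $e$ of $\M\rightarrow\N$ is pulled back
from $B$.

\smallskip
For both cobordisms, $\widetilde{\mathcal{L}}\rightarrow\mathcal{L}$ induces a
$\Gamma$-covering $\widetilde\N\rightarrow\N$. So every class
$\alpha\in H^n(\Gamma;\F^w)$ gives a class on $\N$, still denoted $\alpha$.

\begin{proposition}\label{non vanishing}
Suppose that $\langle\alpha,[L]\rangle\neq0$. Suppose also that either
$\F=\R$ and $\widetilde L$ is spin, or $\F=\F_2$ and $\N$ is the Hamiltonian
cobordism. Then for every compact subset $Y\subset\N$, the restriction of
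$\alpha\cup e^{k-1}$ to $\N\setminus Y$ is non-zero.
\end{proposition}
\begin{proof}
We may enlarge $Y$ so that it contains $\partial\N$. By Lemma~\ref{orientation}
(or trivially over $\F_2$), the orientation system of $\N$ is $\F^w$. So
$[\partial\N]$ is zero in $H_*(\N,\N\setminus Y;\F^w)$. If
$\alpha\cup e^{k-1}$ vanished on $\N\setminus Y$, it would come from
$H^*(\N,\N\setminus Y;\F^w)$, and would be zero on $[\partial\N]$. But its value
on $[\partial\N]$ is
$\pm\langle\alpha,[L]\rangle\langle e^{k-1},[B]\rangle\neq0$.
\end{proof}

\section{Displacement energy}
In this section, $\M$ is the Hamiltonian cobordism. We prove

\begin{proposition}\label{many bubbles}
Suppose that $L$ satisfies a) or b) of Theorem~\ref{main}. Let
$\kappa\in H^1(L;\R)$ be such that $\kappa(\partial u)\geq1$ for every
holomorphic disc $u$ on $L$. Then some sequence in $\M$ has a limit $v$ with
$$-\kappa(\partial v)\geq\lceil n/2\rceil+1.$$
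\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\kappa=A/\hbar(L)$ and apply~(\ref{Hamiltonian bound}) to $v$. This gives
$$(\lceil n/2\rceil+1)\hbar(L)\leq\|H\|+s_0^2\|\eta\|^2/4.$$
Let $\eta$ tend to zero, then take the infimum over $H$.

If all holomorphic discs on $L$ had Maslov index at least $2$, we could take
$\kappa=\mu/2$ and obtain a limit $(s,v)$ with $\mu(\partial v)\leq-n-2$.
Since $A(\partial v)<0$, we have $0<s<s_0$. So $(s,v)$ would lie in a manifold of
negative dimension. Finally, if $L$ is orientable then $\mu$ is even. So some disc
of positive area has $\mu\leq0$, and $L$ is not monotone.
\end{proof}

To prove Proposition~\ref{many bubbles}, we use a coarse compactification of
$\M$. Send $(s,u)$ to $(s,u,\frac12|du|^2)$ in the product of $[0,s_0]$, of
$L^2(D)$ and of the space of measures on $D$ with the weak topology. Let
$\overline\M$ be the closure of the image. By Theorem~\ref{compactness},
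it is a compact metric space. Its points are triples $\xi=(s,v,\nu)$ where
$(s,v)$ is a solution and $\nu$ is the sum of $\frac12|dv|^2$ and of atoms of
mass at least $\hbar(L)$, at the points of a finite set
$Z(\xi)\subset\partial D$. The subspace where $Z(\xi)=\emptyset$ is open and
homeomorphic to $\M$. Denote by $\M_\infty$ its complement.
For $\xi\in\M_\infty$, set
$$m(\xi)=\lfloor-\kappa(\partial v)\rfloor,\qquad d(\xi)=2m(\xi)-\#Z(\xi).$$
By Theorem~\ref{compactness} c), $1\leq\#Z(\xi)\leq m(\xi)$. Therefore
\begin{equation}\label{depth}
1\leq d(\xi)\leq2m(\xi)-1.
\end{equation}
The next lemma says that $d$ jumps whenever a new bubble forms or two atoms
collide.

\begin{lem}\label{strata}
Let $\xi_i\rightarrow\xi$ in $\M_\infty$ with $d(\xi_i)=d(\xi)$. Then
$v_i\rightarrow v$ uniformly, $Z(\xi_i)\rightarrow Z(\xi)$, and
$\#Z(\xi_i)=\#Z(\xi)$ for large $i$.
\end{lem}
\begin{proof}
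It is enough to treat a subsequence of any given subsequence. So we may assume
that the $Z(\xi_i)$ have $j$ points and converge to a set $Z'$ with
$j'\leq j$ points, and that the $v_i$ bubble at a set $Z''$ with $j''$ points.
Then $Z(\xi)=Z'\cup Z''$. By Theorem~\ref{compactness} c),
$m(\xi)\geq m(\xi_i)+j''$ for large $i$. Hence
$$d(\xi)\geq2m(\xi_i)+2j''-j'-j''=d(\xi_i)+j''+(j-j').$$
So $j''=0$ and $j'=j$.
\end{proof}

Let $S$ be the set of non-empty finite sets of elements of infinite order of
$\Gamma$. The group $\Gamma$ acts on $S$ by conjugation. For $U\subset\M$, denote
by $\widetilde U$ its preimage in $\widetilde\M$.

\begin{lem}\label{cover}
For each $d$, the set $\{\xi\in\M_\infty:d(\xi)=d\}$ has an open neighbourhood
in $\overline\M$ whose intersection $U_d$ with $\M$ admits a locally constant
$\Gamma$-equivariant map $\widetilde U_d\rightarrow S$.
\end{lem}
\begin{proof}
Let $\varepsilon$ be one tenth of the injectivity radius of $L$. Let
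$\xi=(s,v,\nu)\in\M_\infty$, and let $l$ be the least length of a component of
$\partial D\setminus Z(\xi)$. Remove from $\partial D$ the open arcs of radius
$l/10$ centred at the points of $Z(\xi)$. Call $C(\xi)$ the remaining compact set.
By Theorem~\ref{compactness} and Lemma~\ref{strata}, there is $r(\xi)>0$ such
that:

\noindent i) if $u\in\M$ is within $r(\xi)$ of $\xi$, then $u$ is
$\varepsilon$-close to $v$ on $C(\xi)$;

\noindent ii) if $\xi'=(s',v',\nu')\in\M_\infty$ is within $r(\xi)$ of $\xi$ and
$d(\xi')=d(\xi)$, then $v'$ is $\varepsilon$-close to $v$ on all of
$\partial D$, and $Z(\xi')$ consists of one point in each removed arc.

Let $u$ be as in i) and let $\tilde\gamma$ be a lift of $\partial u$ to
$\widetilde L$. For $z\in C(\xi)$, exactly one point over $v(z)$ is
$\varepsilon$-close to $\tilde\gamma(z)$. Lifting the loop $\partial v$ from this
point defines a deck transformation $g(z)\in\Gamma$. It has infinite order because
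$\kappa(\partial v)\neq0$. It is locally constant in $z$ and in
$(u,\tilde\gamma)$, and it is conjugated by $h$ when $\tilde\gamma$ is replaced by
$h\tilde\gamma$. So
$$\Theta_\xi(u,\tilde\gamma)=\{g(z):z\in C(\xi)\}\in S$$
is locally constant and equivariant.

Take for neighbourhood the union of the open balls of centre $\xi$ and radius
$r(\xi)/2$, for $d(\xi)=d$. We check that the maps $\Theta_\xi$ agree. Suppose that
$u$ lies in the balls of $\xi$ and of $\xi'$, with $r(\xi')\leq r(\xi)$. Then ii)
applies. The midpoints of the components of $\partial D\setminus Z(\xi)$ are at
distance at least $4l/10$ from $Z(\xi')$, while the arcs removed for $\xi'$ have
radius at most $12l/100$. So these midpoints lie in $C(\xi)\cap C(\xi')$, and
every component of $C(\xi)$ or of $C(\xi')$ contains one of them. At a midpoint
the two definitions of $g(z)$ coincide, since $\partial v$ and $\partial v'$ are
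uniformly $\varepsilon$-close. So $\Theta_\xi=\Theta_{\xi'}$ over $u$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{many bubbles}]
Suppose that the conclusion fails. Then $m(\xi)\leq(n+1)/2$ on $\M_\infty$, so
$1\leq d(\xi)\leq n$ by~(\ref{depth}). Therefore $U=U_1\cup\dots\cup U_n$ has
compact complement in $\M$. Let $\Sigma$ be the $(n-1)$-skeleton of the full
simplex with vertex set $S$. Lemma~\ref{cover} and a partition of unity on $U$
give a $\Gamma$-equivariant map $\widetilde U\rightarrow\Sigma$. So the classifying
map $U\rightarrow B\Gamma$ factors through $E\Gamma\times_\Gamma\Sigma$. We show
that $\alpha$ vanishes on this space. This contradicts
Proposition~\ref{non vanishing}.

In case a), choose $\alpha$ bounded. The stabilizer of a point of $S$ has a
subgroup of finite index which centralizes an element of infinite order. So it is
amenable. Therefore the bounded cohomology of $\Gamma$ is computed by the
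equivariant bounded alternating cochains on $S$~\cite[Chapter 4]{Frigerio}. So
$\alpha$ is represented by an equivariant simplicial $n$-cocycle of the full
simplex. This cocycle is zero on $\Sigma$.

In case b), first replace each non-trivial element of $\Gamma$ by the maximal
cyclic subgroup containing it. So $S$ becomes the set of non-empty finite sets of
maximal cyclic subgroups. These subgroups are malnormal and $\Gamma$ is
torsion-free. Hence the vertices of $\Sigma$ have trivial or infinite cyclic
stabilizers, and all other simplices have trivial stabilizers. Since $n\geq2$,
$E\Gamma\times_\Gamma\Sigma$ has the homotopy type of a complex of dimension at
most $n-1$.
\end{proof}

\section{Bubbling points and the Euler class}
In this section, $\M$ is the space of solutions attached to a regular $k$-family.
We show that each bubbling point accounts for at most one power of $e$.

\begin{proposition}\label{counting}
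Suppose that $L$ is rationally essential and that $\widetilde L$ is spin. Let $V$
be a complex representation of $S^1$ of dimension $r<k$ with no non-zero fixed
vector. Let $\sigma:\M\rightarrow V$ be continuous and equivariant. Then some
sequence in $\sigma^{-1}(0)$ bubbles at $k-r$ points or more.
\end{proposition}

We need the following elementary fact.

\begin{lem}\label{moments}
Let $\nu$ be a non-zero finite positive measure on $S^1$, supported within
distance $2^{-b}$ of a set of at most $b$ points. Then
$\int z^j\,d\nu\neq0$ for some $j$ with $1\leq j\leq b$.
\end{lem}
\begin{proof}
Let $f$ be the monic polynomial whose roots are these points. Then $|f|^2$ is a
real trigonometric polynomial of degree at most $b$, with mean value at least $1$.
If all the moments vanished, we would have $\int|f|^2d\nu\geq\nu(S^1)$. But
$|f|\leq2^{-b}\,2^{b-1}=1/2$ on the support of $\nu$.
\end{proof}

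\begin{proof}[Proof of Proposition~\ref{counting}]
Suppose that all sequences in $\sigma^{-1}(0)$ bubble at no more than $b=k-r-1$
points. Let $\chi:[0,\infty)\rightarrow[0,1]$ be continuous, equal to $1$ on
$[0,1]$ and to $0$ on $[2,\infty)$. For $\varepsilon>0$ and $z\in\partial D$, set
$$\varphi_u(z)=\max\left(0,\ \frac12\int_D
\chi\Bigl(\frac{|\zeta-z|}{\varepsilon}\Bigr)|du(\zeta)|^2
-\frac{\hbar(L)}2\right).$$
Since atoms have mass at least $\hbar(L)$, a sequence with $\varphi_{u_i}=0$ cannot
bubble. So $\{\varphi_u=0\}$ is a compact subset of $\M$.

We claim that for $\varepsilon$ small enough, and for every element of
$\sigma^{-1}(0)$, the set $\{\varphi_u>0\}$ lies within distance $2^{-b}$ of a set
of at most $b$ points. Otherwise there are $\varepsilon_i\rightarrow0$ and
solutions $u_i$ in $\sigma^{-1}(0)$ for which this set contains $b+1$ points at
mutual distance at least $2^{-b}$. A limit of the measures $\frac12|du_i|^2$ then
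has $b+1$ distinct atoms, contrary to our assumption.

Fix such an $\varepsilon$, and define
$$F:\M\rightarrow\C^b,\qquad F(u)=
\left(\int_0^{2\pi}\varphi_u(z)\,z^j\,d\theta\right)_{1\leq j\leq b}.$$
This map is continuous and equivariant, with weights $-1,\dots,-b$.
By Lemma~\ref{moments}, the zero set of $(\sigma,F)$ is contained in
$\{\varphi_u=0\}$. So it is compact. But $(\sigma,F)$ is a section over $\N$ of a
vector bundle whose Euler class is a non-zero multiple of $e^{r+b}=e^{k-1}$.
Therefore $e^{k-1}$ vanishes, over $\R$, outside a compact subset of $\N$. This
contradicts Proposition~\ref{non vanishing}.
\end{proof}

\section{Applications}
The first application of Proposition~\ref{counting} is Theorem~\ref{convex}.
After a translation, the origin is an interior point of $K$. On the loops
$w\in H^1(S^1,\C^n)$ of mean zero with $A(w)<0$, consider the $S^1$-invariant
continuous function
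$$\Psi(w)=\frac{\pi}{2|A(w)|}\int_0^{2\pi}h_K(iw')^2\,d\theta.$$
Up to reversing the loops, this is Clarke's dual functional.

\begin{defin}\cite{EH}\label{capacities}
$c_k(K)$ is the infimum of the numbers $c$ such that $e^{k-1}\neq0$ in
$H^*_{S^1}(\{\Psi<c\};\Q)$.
\end{defin}

\begin{proof}[Proof of Theorem~\ref{convex}]
The class $e^{k-1}$ is non-zero on some homology class of the Borel construction
of $\{\Psi<c\}$. By Thom's theorem, a multiple of this class is represented by a
closed oriented manifold $B$. This gives a circle bundle $P\rightarrow B$ with
$\langle e^{k-1},[B]\rangle\neq0$ and a continuous equivariant map
$w:P\rightarrow\{\Psi<c\}$. Truncate the Fourier series, smooth the result
equivariantly, and apply Lemma~\ref{regular}. Since $P$ is compact, we obtain a
regular $k$-family with $\Psi(w_x)<c$ for all $x$.

By Proposition~\ref{counting} with $V=0$, some sequence in $\M$ bubbles at $k$
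points or more. Let $(x,s,v)$ be its limit. Theorem~\ref{compactness} gives at
least $k$ holomorphic discs, of total area $-A(\partial v)$ and total Maslov index
$-\mu(\partial v)$. By~(\ref{linear bound}) and the Cauchy--Schwarz inequality,
$$-A(\partial v)\leq s\,\ell(w_x)-s^2|A(w_x)|
\leq\frac{\ell(w_x)^2}{4|A(w_x)|}\leq\Psi(w_x)<c.$$
The first inequality also shows that $s>0$. So $(x,s,v)$ lies in a manifold of
dimension $2k+n+\mu(\partial v)$ with a free circle action. Hence
$-\mu(\partial v)\leq2k+n-1$. For $k\geq n$ this is less than $3k$, so one of the
discs has Maslov index at most $2$.
\end{proof}

The second application is Theorem~\ref{coordinates}. The region
$\{\min_j\pi|z_j|^2\leq\delta\}$ is not convex. We first allow a pole of high order
in every coordinate. Then we use $\sigma$ to lower the order in the $j$-th
coordinate, according to the time that the loop spends in the $j$-th cylinder.
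The estimate needed is the following.

Let $p\geq1$ be an integer and let $a:S^1\rightarrow[0,p]$ be smooth, with mean
$\bar a$. Let $\Phi$ be the primitive of $a-\bar a$ of mean zero. Split it as
$\Phi^++\Phi^-$ into positive and negative Fourier modes, and set
$G_a=\exp(i\Phi^-)$. Then $G_a$ and $G_a^{-1}$ have no positive modes. Since $H^1$
is a Banach algebra, their $H^1$ norms are bounded in terms of $p$, and they depend
continuously on $a\in L^2$.

\begin{lem}\label{gauge}
Let $N>p$, and let $\gamma:S^1\rightarrow\C$ be smooth with no modes below $-N$.
Suppose that the coefficient of $z^{-m}$ in $G_a\gamma$ vanishes for
$\bar a<m\leq N$. Then
$$-A(\gamma)\leq\frac12\int_0^{2\pi}a|\gamma|^2d\theta
+\frac{C_p}{\sqrt{N-p}}\,\|\gamma\|_{L^2}^2,$$
where $C_p$ depends only on $p$.
\end{lem}
\begin{proof}
Let $d=\lfloor\bar a\rfloor$. By hypothesis $G_a\gamma=f+f_1$, where $f$ has only
modes $\geq-d$ and $f_1$ has only modes $<-N$. Set $\gamma^*=G_a^{-1}f$. Then
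$\gamma-\gamma^*=G_a^{-1}f_1$ has only modes $<-N$. So $\gamma$ is obtained from
$\gamma^*$ by deleting the modes below $-N$. In particular
$-A(\gamma)\leq-A(\gamma^*)$.

Only the modes of $G_a^{-1}$ below $d-N$ contribute to the deleted part. By the
$H^1$ bound, the sum of their moduli is at most $C/\sqrt{N-p}$. Hence
$$\|\gamma-\gamma^*\|_{L^2}\leq\frac{C'}{\sqrt{N-p}}\|\gamma\|_{L^2},$$
with $C$ and $C'$ depending only on $p$.

Finally, $e^{i\Phi}\gamma^*=e^{i\Phi^+}f$ has no modes below $-d$. So
$$-\frac d2\int|\gamma^*|^2\leq A(e^{i\Phi}\gamma^*)
=A(\gamma^*)+\frac12\int(a-\bar a)|\gamma^*|^2.$$
Since $d\leq\bar a$, this gives $-A(\gamma^*)\leq\frac12\int a|\gamma^*|^2$. The
Lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{coordinates}]
Let $\delta>\max_{L}\min_j\pi|z_j|^2$. We must show that $\hbar(L)\leq\delta$.
Choose a smooth partition of unity $\rho_1,\dots,\rho_n$ on $L$ such that
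$\pi|z_j|^2<\delta$ on the support of $\rho_j$. Fix integers $N>p\geq n$.

Let $P$ be the unit sphere of $\C^{nN}$, with coordinates $x_{j,m}$
($1\leq j\leq n$, $1\leq m\leq N$), on which $t\in S^1$ acts by multiplication by
$t^{-1}$. The loops whose $j$-th coordinate is $\sum_m(x_{j,m})^mz^{-m}$ form a
$k$-family with $k=nN$. Replace it by a nearby regular family. For a solution $u$,
write $\gamma=\partial u$, and let $\gamma^\flat$ be $\gamma$ with the modes below
$-N$ deleted. By~(\ref{linear equation}), the deleted modes are $s$ times those of
the perturbation. When $A(\gamma)\leq0$, $s$ is bounded by~(\ref{linear bound}),
uniformly for small perturbations. So we may assume that
\begin{equation}\label{small tail}
\|\gamma-\gamma^\flat\|_{H^1}\leq1/N\quad\text{whenever }A(\gamma)\leq0.
\end{equation}

Set $a_j=p\,\rho_j\circ\gamma$, so that $\sum_j\bar a_j=p$. Let $c_{j,m}$ be the
coefficient of $z^{-m}$ in $G_{a_j}\gamma_j^\flat$, and set
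$$y_{j,m}=\max(0,m-\bar a_j)\,(c_{j,m})^{N!/m}.$$
This defines a continuous equivariant map $y:\M\rightarrow\C^{nN}$, all of whose
weights are $-N!$. At each point, the number of non-zero coordinates of $y$ is at
most
$$\sum_j(N-\lfloor\bar a_j\rfloor)\leq r:=nN-p+n-1.$$
Choose a linear map $T:\C^{nN}\rightarrow\C^r$ which is injective on every
coordinate subspace of dimension $r$. Then $\sigma=T\circ y$ has the same zeros
as $y$.

By Proposition~\ref{counting}, some sequence in $y^{-1}(0)$ bubbles at
$k-r=p-n+1$ points or more. Let now $\gamma$ be the boundary loop of its limit.
The boundary loops converge to $\gamma$ boundedly and almost everywhere. So $y$
also vanishes for $\gamma$, and Lemma~\ref{gauge} applies to each
$\gamma_j^\flat$. Using~(\ref{small tail}), we obtain
$$(p-n+1)\hbar(L)\leq-A(\gamma)
\leq\frac12\sum_j\int_0^{2\pi}a_j|\gamma_j|^2d\theta+o(1)\leq p\,\delta+o(1),$$
where $o(1)$ tends to zero when $N\rightarrow\infty$ with $p$ fixed. Let
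$N\rightarrow\infty$, then $p\rightarrow\infty$.
\end{proof}

Theorem~\ref{coordinates} extends~\cite[Theorem 1.1]{CM} from non-positive
curvature to essential manifolds:

\begin{cor}
Give the lines of $\C P^n$ the area $\pi$. Let $M\subset\C P^n$ be a closed
connected Lagrangian submanifold, rationally essential and with spin universal
cover. Then $M$ bounds a non-constant holomorphic disc of area at most
$\pi/(n+1)$.
\end{cor}
\begin{proof}
Let $L$ be the preimage of $M$ in the unit sphere of $\C^{n+1}$. It is Lagrangian.
Its tangent bundle is stably the pull-back of $TM$, so $\widetilde L$ is spin.
The class $A\in H^1(L;\R)$ comes from $\pi_1(L)$ and is non-zero on the fibre of
$L\rightarrow M$. If $\alpha$ detects $[M]$, then $A\cup\alpha$ detects $[L]$. So $L$
is rationally essential. By Theorem~\ref{coordinates}, there is a holomorphic disc
on $L$ of area at most $\pi/(n+1)$. It misses the origin, since otherwise its area
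would be at least $\pi$ by Lelong's inequality. By Stokes' formula, its projection
to $\C P^n$ has the same area.
\end{proof}

We end with a statement in Euclidean geometry. Scalar curvature methods give
bounds of the same order for enlargeable hypersurfaces~\cite{Gromov18}, and for
those with non-zero Rosenberg index~\cite{Zeidler}. They also apply to immersions,
which our method does not.

\begin{cor}
Let $X\subset\R^n$ be a closed connected rationally essential hypersurface with
unit normal $\nu$. Suppose that $(x,t)\mapsto x+t\nu(x)$ embeds
$X\times(-\rho,\rho)$ in the unit ball. Then $\rho\leq\pi/(2n)$.
\end{cor}
\begin{proof}
Let $C$ be a smooth simple closed curve in $(-\rho,\rho)\times(-1,1)$, enclosing an
area $a$ close to $4\rho$. Set
$$L=\{x+(t+i\tau)\nu(x):x\in X,\ (t,\tau)\in C\}\subset\C^n.$$
The form $\sum_j\mathrm{Im}\,z_j\,d(\mathrm{Re}\,z_j)$ restricts to $\tau\,dt$ on
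$L$. So $L$ is an embedded Lagrangian, and the areas of its discs are multiples of
$a$. It is diffeomorphic to $X\times S^1$, hence spin and rationally essential.
Since $|z|^2\leq2$ on $L$, Theorem~\ref{coordinates} gives
$a\leq\hbar(L)\leq2\pi/n$.
\end{proof}

\end{document}
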